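\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}

\begin{document}
\title{The fractional Frank number and orientations along $2$-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{125mm}
{\bf Abstract.} An edge is \emph{deletable} in a strong orientation if the orientation stays strong without it. The \emph{Frank number} of a $3$-edge-connected graph is the least number of orientations needed to make each edge deletable at least once. Goedgebeur, M\'a\v{c}ajov\'a and Renders showed that four orientations always suffice. They conjectured that two suffice for all cyclically $4$-edge-connected graphs except the Petersen graph. We prove two approximate forms of this conjecture. First, every $3$-edge-connected graph has a random strong orientation in which each edge is deletable with probability at least $10/21$. As no constant above $1/2$ is possible, the supremum of the fractional Frank number lies between $2$ and $2.1$. Second, in a cyclically $4$-edge-connected cubic graph of girth $g$, two orientations suffice for all but a fraction $8/(3g)$ of the edges. The conjecture itself remains open.
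\end{minipage}
\end{center}

\section{Introduction}

Graphs in this paper are finite and loopless, and may have parallel edges. An orientation is \emph{strong} if every vertex can be reached from every other vertex along a directed path. An edge $e$ is \emph{deletable} in an orientation of $G$ if the orientation induced on $G-e$ is strong. We call a connected $2$-regular graph a \emph{circuit}. A $3$-edge-connected graph is \emph{essentially $4$-edge-connected} if each of its $3$-edge-cuts has a single vertex on one side. Among $3$-edge-connected graphs, this property is the same as cyclic $4$-edge-connectivity.

Nash-Williams~\cite{NW} characterised $2k$-edge-connected graphs by the existence of a $k$-arc-connected orientation. Deletable edges provide a way of detecting odd edge-connectivity. For example, Kobayashi~\cite{Ko} recently answered a question of Ito et al.~\cite{Ito} by proving that the $k$-arc-connected orientations of a $(2k+1)$-edge-connected graph are linked by reversals of single edges. Following a problem of Frank, H\"orsch and Szigeti~\cite{HS} defined the \emph{Frank number} $fn(G)$ of a $3$-edge-connected graph $G$. It is the least number of orientations such that every edge is deletable in one of them.

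H\"orsch and Szigeti proved $fn(G)\le7$, showed that the Petersen graph has Frank number $3$, and conjectured that $3$ is the maximum. The upper bound was lowered to $5$ by Bar\'at and Bl\'azsik~\cite{BB2} and to $4$ by Goedgebeur, M\'a\v{c}ajov\'a and Renders~\cite{GMR}. The latter authors also proved $fn(G)\le2$ for graphs with a nowhere-zero $4$-flow, and they verified the following statement for cubic graphs with at most $36$ vertices.

\begin{conjecture}[\cite{GMR}]\label{conj}
Apart from the Petersen graph, every essentially $4$-edge-connected graph has Frank number at most $2$.
\end{conjecture}

If $fn(G)\le2$, then one of two orientations, chosen by tossing a coin, makes any given edge deletable with probability at least $1/2$. This suggests the following relaxation.

\begin{definition}
Let $p(G)$ be the largest $p$ such that some random strong orientation of $G$ makes each edge deletable with probability at least $p$. The \emph{fractional Frank number} of $G$ is $fn^*(G)=1/p(G)$.
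\end{definition}

Clearly $fn^*(G)\le fn(G)$. H\"orsch and Szigeti~\cite{HS} showed that a perfect matching of a $3$-edge-connected cubic graph is deletable in a single orientation whenever it meets each $3$-edge-cut once. With Edmonds' theorem on perfect matchings, this gives $fn^*(G)\le3$. Our main result brings this bound to within five percent of the optimum, with no exceptional graph and no restriction on $3$-edge-cuts.

\begin{theorem}\label{thm:main}
Every $3$-edge-connected graph has a random strong orientation in which each edge is deletable with probability at least $10/21$. Consequently,
\[
2\le\sup_G fn^*(G)\le\frac{21}{10}.
\]
\end{theorem}

Bar\'at and Bl\'azsik~\cite{BB1} conjectured that every $3$-edge-connected cubic graph has an orientation in which half of the edges are deletable. Taking expectations in Theorem~\ref{thm:main} gives $10/21$ of the edges, and does so for arbitrary weights.

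\begin{corollary}\label{cor:weight}
If the edges of a $3$-edge-connected graph have nonnegative weights, then in some strong orientation the deletable edges carry at least $10/21$ of the total weight.
\end{corollary}

Our second theorem concerns just two orientations. It shows that for essentially $4$-edge-connected graphs the $4$-flow theorem of~\cite{GMR} is stable when the flow is allowed to vanish. A zero of the flow affects only the edges next to it, however many small cuts it lies in.

\begin{theorem}\label{thm:two}
Let $G$ be essentially $4$-edge-connected, and let $J\subseteq E(G)$ be such that $G-J$ has a nowhere-zero $4$-flow. Suppose that no vertex of degree $3$ has all its edges in $J$. Let $S$ consist of the edges outside $J$ that share an end of degree $3$ with an edge of $J$. Then $G$ has two strong orientations such that every edge outside $S$ is deletable in one of them. Moreover, $|S|\le4|J|$.
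\end{theorem}

\begin{corollary}\label{cor:girth}
Every essentially $4$-edge-connected cubic graph $G$ of girth $g$ has two strong orientations such that fewer than $\frac{8}{3g}|E(G)|$ edges are deletable in neither.
\end{corollary}

These results fall short of Conjecture~\ref{conj} and of the constant $1/2$ conjectured by Bar\'at and Bl\'azsik. The gap between $10/21$ and $1/2$ has a single source, namely odd circuits of length at least $7$ in a $2$-factor.

The proof of Theorem~\ref{thm:main} starts from two known ideas. One is to direct the circuits of a $2$-factor and orient the remaining edges by an odd-vertex pairing, as in~\cite{HS}. The other is to route a second flow through alternate edges of these circuits, as is done for even circuits in~\cite{GMR}. When there are odd circuits, this second flow does not exist. We replace it by an Eulerian orientation of an auxiliary $4$-edge-connected graph, and we handle circuits of length $5$ by a separate random choice. Gluing distributions along $3$-edge-cuts is a familiar device from work on $2$-edge-connected spanning subgraphs, for instance~\cite{BL}.

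Section~\ref{sec:theory} contains the proofs. In Section~\ref{sec:alg} we show that the random orientation can be sampled efficiently.

\subsection{Preliminaries}

Throughout, $X$ and $Y$ denote nonempty proper vertex subsets. We write $d(X)$ for the number of edges with exactly one end in $X$, and $d_J(X)$ for the number of these edges that lie in $J$. The sets $X$ and $Y$ \emph{cross} if $X\cap Y$, $X\setminus Y$, $Y\setminus X$ and the complement of $X\cup Y$ are all nonempty.

A \emph{marked orientation} is an orientation together with a set of \emph{marked} edges. It is \emph{valid} if it is strong and every marked edge is deletable. Give weight $1$ to marked edges and weight $2$ to all other edges, and let $c(X)$ be the total weight of the arcs entering $X$. Validity says that every $X$ is entered by two arcs or by an unmarked arc, that is,
\begin{equation}\label{eq:valid}
c(X)\ge2\qquad\text{for all }X.
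\end{equation}
Like every weighted in-degree function, $c$ is submodular.

We use three classical theorems. The first is the special case that we need of the pairing theorem of Nash-Williams.

\begin{theorem}[\cite{NW}]\label{thm:pairing}
For every $4$-edge-connected graph $H$ there is a set $P$ of new edges, forming a perfect matching on the vertices of odd degree, such that every Eulerian orientation of $H+P$ restricts to a $2$-arc-connected orientation of $H$.
\end{theorem}

\begin{theorem}[\cite{Ed}]\label{thm:edmonds}
Every bridgeless cubic graph has a random perfect matching that contains each edge with probability $1/3$.
\end{theorem}

The third is the integrality of submodular flows, applied to the fractional orientation that directs half of each edge each way.

\begin{theorem}[\cite{EG}; see also~\cite{Fr}]\label{thm:eg}
Let $h$ be an integer-valued function on the nonempty proper subsets of $V$ such that $h(X)+h(Y)\le h(X\cap Y)+h(X\cup Y)$ whenever $X$ and $Y$ cross. If a graph $(V,J)$ satisfies $d_J(X)\ge2h(X)$ for all $X$, then it has an orientation in which at least $h(X)$ arcs enter each $X$.
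\end{theorem}

\section{Theoretical results}\label{sec:theory}

We first describe a construction and prove the key lemma about it. Let $G$ be an essentially $4$-edge-connected cubic graph, let $M$ be a perfect matching of $G$, and let $F=G-M$. A circuit of $F$ of length $5$ is called a \emph{pentagon}. A triangle in $G$ forces $G=K_4$. Hence $F$ has no triangle, and pentagons have no chords.

In each circuit of $F$ that is not a pentagon, choose a maximum matching. We call its edges \emph{links}. On an odd circuit exactly one vertex is not covered by a link, and we call this vertex \emph{spare}.

Form $G^*$ from $G$ by contracting every pentagon to a vertex and doubling every remaining edge of $F$ that is not a link. The graph $G^*$ is $4$-edge-connected. Indeed, each cut of $G^*$ comes from a cut of $G$ and has at least as many edges. If the cut of $G$ has only three edges, then it surrounds a vertex outside the pentagons, and every such vertex is incident with a doubled edge.

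Spare vertices and contracted pentagons have degree $5$ in $G^*$, and all other vertices have degree $4$. Fix a pairing $P$ for $G^*$ as in Theorem~\ref{thm:pairing}. Let $K$ be the graph on $V(G^*)$ formed by $M$, the links and $P$. In $K$, contracted pentagons have degree $6$ and all other vertices have degree $2$.

Take any Eulerian orientation of $K$. Call a vertex of $G$ \emph{positive} if its edge in $M$ is directed away from it, and \emph{negative} otherwise. Every link has one negative and one positive end, and in $K$ it is directed from the negative end to the positive end.

Finally, define an orientation $o$ of $G$ by orienting $M$ as in $K$ and making each circuit of $F$ a directed circuit, in either sense. In particular, a link need not have the same direction in $o$ and in $K$.

\begin{lemma}\label{lem:key}
The orientation $o$ is strong, and every edge of $M$ is deletable in $o$. If $e$ is a link or an edge of a pentagon, and $o$ directs $e$ from a positive vertex to a negative vertex, then $e$ is deletable as well.
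\end{lemma}

\begin{proof}
Direct the two copies of each doubled edge oppositely. Together with the orientation of $K$, this is an Eulerian orientation of $G^*+P$. Its restriction $o^*$ to $G^*$ is therefore $2$-arc-connected.

If $X$ is a union of vertex sets of circuits of $F$, then its cut consists of edges of $M$, on which $o$ and $o^*$ agree. Thus
\begin{equation}\label{eq:M}
\text{at least two arcs of $M$ enter $X$, and at least two leave $X$.}
\end{equation}
Every other set $X$ splits a directed circuit of $F$ and is entered by an arc of that circuit. So $o$ is strong, and no edge of $M$ is the only arc entering a set.

Now let $e=uv$ be directed from a positive vertex $u$ to a negative vertex $v$, and let $C$ be the circuit of $F$ containing $e$. Suppose that $e$ is the only arc of $o$ entering $X$. Then no arc of $M$ enters $X$, the only circuit of $F$ split by $X$ is $C$, and the cut contains exactly one further edge $e'$ of $C$.

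Assume first that $e$ is a link. Then $X$ splits no pentagon, so it determines a cut of $G^*$. In $o^*$ the link $e$ is directed from $v$ to $u$, so it leaves $X$. The edge $e'$ contributes at most one entering arc, whether or not it is doubled. Hence at most one arc of $o^*$ enters $X$, a contradiction.

Assume next that $C$ is a pentagon. Put
\[
A=V(C)\cap X,\qquad B=V(C)\setminus X,\qquad X_0=X\setminus A,\qquad Y_0=V(G)\setminus(X\cup B).
\]
Both $X_0$ and $Y_0$ are unions of vertex sets of circuits of $F$. The arc of $M$ entering $v$ has its tail in $X$, and the arc of $M$ leaving $u$ has its head outside $X$. As $C$ has no chord, $X_0$ and $Y_0$ are nonempty.

By~\eqref{eq:M}, at least two arcs of $M$ enter $X_0$. They do not enter $X$, so their tails are in $A$. Thus $A$ contains two positive vertices as well as the negative vertex $v$. Similarly, at least two arcs of $M$ leave $Y_0$, and their heads are in $B$. Thus $B$ contains two negative vertices as well as the positive vertex $u$. This gives $|V(C)|\ge6$, a contradiction.
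\end{proof}

\subsection{Essentially $4$-edge-connected cubic graphs}\label{sec:random}

We now make the choices in the construction at random.
\begin{enumerate}
\item Choose $M$ as in Theorem~\ref{thm:edmonds}.
\item In each circuit of $F$ other than a pentagon, choose a maximum matching uniformly at random. Then fix $P$, depending only on the choices made so far.
\item At each vertex of degree $6$ in $K$, independently and uniformly partition the six edges into three pairs. At each vertex of degree $2$, pair its two edges. These pairs decompose $K$ into closed trails.
\item Direct each closed trail of $K$ and each circuit of $F$ by an independent fair coin.
\end{enumerate}
Pairing edges at random is a standard way to study Eulerian orientations; see, for example,~\cite{Mc}. We need one property of it.

Let $z$ be a contracted pentagon, and condition on steps 1 and 2 and on the choices in step 3 at all vertices other than $z$. Start along an edge at $z$ and follow the pairs until the first return to $z$. The first and last edges of this trail are called \emph{partners}. This partitions the six edges at $z$ into three pairs of partners.

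\begin{lemma}\label{lem:half}
Under this conditioning, let $a$ and $b$ be distinct edges of $K$ at $z$. The probability that one of them enters $z$ and the other leaves $z$ is $1$ if they are partners, and $1/2$ otherwise.
\end{lemma}

\begin{proof}
Of two partners, one always enters $z$ and the other leaves it. So assume that the partner $b'$ of $b$ is not $a$.

The directions at $z$ can be generated as follows. Regard the six edges as points. Take the union of the matching of partners and a uniformly random perfect matching on these points. On each alternating cycle of this union, independently choose one of the two alternating labellings by ``in'' and ``out''.

The resulting distribution is unchanged when $b$ and $b'$ are interchanged. Hence $a$ is opposite to $b$ with the same probability as it is opposite to $b'$. Exactly one of these two events occurs, so each has probability $1/2$.
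\end{proof}

To pass through $3$-edge-cuts we need the same local distribution at every vertex. Consider a valid marked orientation of a cubic graph. At a vertex $v$, two edges have the same direction relative to $v$. The third edge has the opposite direction and cannot be marked. The \emph{type} at $v$ records the directions of the three edges and which of them are marked.

\begin{definition}\label{def:standard}
A random valid marked orientation of a cubic graph is \emph{standard} if the type at each vertex has the following distribution. Each of the six possible patterns of directions has probability $1/6$. Given the pattern, the two edges with the same direction are both marked with probability $3/7$, and each of them is the only marked edge with probability $2/7$.
\end{definition}

In a standard random marked orientation, each edge is marked with probability
\begin{equation}\label{eq:prob}
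\frac23\left(\frac37+\frac27\right)=\frac{10}{21}.
\end{equation}

\begin{lemma}\label{lem:piece}
Every essentially $4$-edge-connected cubic graph has a standard random marked orientation.
\end{lemma}

\begin{proof}
Carry out steps 1--4, and condition on $M$. We \emph{select} some edges of $F$, using additional independent coins.

An edge of a circuit of length $\ell\ne5$ is a link with probability $q$, where $q=1/2$ for even $\ell$ and $q=(\ell-1)/(2\ell)$ for odd $\ell$. Odd lengths are at least $7$, so $q\ge3/7$. If the edge is a link, select it with probability $3/(7q)$.

An edge of a pentagon may be selected only if its ends have opposite signs. In that case, select it with probability $3/7$ if the edges of $M$ at its ends are partners, and with probability $6/7$ otherwise.

By Lemma~\ref{lem:half}, every edge of $F$ is now selected with probability exactly $3/7$. Selected edges have ends of opposite signs. Mark all edges of $M$, and mark each selected edge that $o$ directs from its positive end to its negative end. The marked orientation is valid by Lemma~\ref{lem:key}.

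Let $v$ be a vertex, with edges $m\in M$ and $e,e'\in E(F)$. Reversing all closed trails preserves their distribution and does not affect the selection rule. Hence the sign of $v$ is uniform and independent of the event that $e$ is selected. The direction of the circuit through $v$ is uniform and independent of both.

It follows that the four patterns in which $e$ and $e'$ are opposite at $v$ are equally likely, and that $e$ is selected with probability $3/7$ given any one of them. A selected edge $e$ is marked exactly when $e$ and $m$ have the same direction relative to $v$. The same holds for $e'$. So $m$ is always marked, and given the pattern, the other edge with the same direction as $m$ is marked with probability $3/7$.

Now remove the conditioning on $M$. Each edge at $v$ is $m$ with probability $1/3$. Each pattern of directions arises from two choices of $m$, so it has probability $2\cdot\frac13\cdot\frac14=\frac16$. Given the pattern, the two choices are equally likely. Hence both edges with the same direction are marked with probability $3/7$, and each is marked alone with probability $\frac12\cdot\frac47=\frac27$.
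\end{proof}

The same construction gives a better bound when there are no short odd circuits other than those of length $5$.

\begin{corollary}
Let $G$ be an essentially $4$-edge-connected cubic graph and let $\ell\ge7$. If every odd circuit in a $2$-factor of $G$ has length $5$ or at least $\ell$, then $fn^*(G)\le2+\frac{2}{3\ell-1}$. If all such circuits have length $5$, then $fn^*(G)\le2$.
\end{corollary}

\begin{proof}
Condition on $M$. By step 2 and Lemma~\ref{lem:half}, each edge of $F$ is, with probability at least $(\ell-1)/(2\ell)$, either a link or a pentagon edge whose ends have opposite signs. Such an edge is deletable for one of the two directions of its circuit, by Lemma~\ref{lem:key}. Hence
\[
p(G)\ge\frac13+\frac23\cdot\frac{\ell-1}{4\ell}=\frac{3\ell-1}{6\ell}.
\]
For the last assertion, let $\ell$ tend to infinity.
\end{proof}

\subsection{A general bound for the fractional Frank number}

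\begin{lemma}\label{lem:cubic}
Every $3$-edge-connected cubic graph $G$ has a standard random marked orientation.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. By Lemma~\ref{lem:piece}, we may assume that $G$ has a $3$-edge-cut with sides $X_1$ and $X_2$, neither of which is a single vertex. Let $G_i$ be obtained by contracting $X_i$ to a vertex $z_i$. Both $G_1$ and $G_2$ are smaller $3$-edge-connected cubic graphs, so they have standard random marked orientations.

The distribution in Definition~\ref{def:standard} is invariant under permuting the three edges and under reversing all of them. We can therefore couple the two random marked orientations so that they always agree on the cut. That is, an edge of the cut enters $z_1$ exactly when it leaves $z_2$, and it is marked in $G_1$ exactly when it is marked in $G_2$. Together they define a random marked orientation of $G$ whose type at each vertex has the required distribution.

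It remains to check~\eqref{eq:valid} for each outcome. One of $X_1$ and $X_2$, call it $X$, is entered by exactly one arc. This arc is unmarked, so $c(X)=2$. A set that does not cross $X$ determines a cut of $G_1$ or $G_2$, so it satisfies~\eqref{eq:valid}. If $Y$ crosses $X$, then neither $X\cap Y$ nor $X\cup Y$ crosses $X$. Submodularity now gives
\[
c(Y)\ge c(X\cap Y)+c(X\cup Y)-c(X)\ge2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be $3$-edge-connected. Its blocks are $3$-edge-connected and can be oriented separately, so we may assume that $G$ has no cut vertex.

Replace each vertex of degree $d\ge4$ by a circuit of length $d$, attaching its edges to distinct vertices of that circuit. H\"orsch and Szigeti~\cite[Section~2.3]{HS} showed that, for a $3$-edge-connected graph without a cut vertex, the resulting cubic graph $G'$ is $3$-edge-connected. By Lemma~\ref{lem:cubic} and~\eqref{eq:prob}, $G'$ has a random strong orientation in which each edge is deletable with probability at least $10/21$. Contracting the new circuits preserves strong connectivity and the deletability of the remaining edges. This proves the upper bound.

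For the lower bound, consider a strong orientation of $K_4$. Two vertices have out-degree $2$ and the other two have in-degree $2$. A deletable arc must go from the first pair to the second. Four edges join the two pairs, and at least one of them is directed the other way. Thus at most three of the six edges are deletable, and $fn^*(K_4)\ge2$.
\end{proof}

\subsection{Two orientations from a $4$-flow with zeros}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We begin with the two flows used in~\cite{GMR}. Since $G-J$ has a nowhere-zero $4$-flow, it is the union of two subgraphs with all degrees even~\cite{Tu}. Fix a reference orientation, and let $f_1$ and $f_2$ be flows with values in $\{0,\pm1\}$ whose supports are these subgraphs. Then $f_1+2f_2$ and $2f_1-f_2$ are nowhere-zero on $G-J$. On each edge of $G-J$, one of them has absolute value $1$.

Let $\varphi$ be either of these flows, and orient $G-J$ so that $\varphi$ is positive. Mark the edges of $J$ and the edges outside $S\cup J$ on which $\varphi=1$. It suffices to orient $J$ so that the resulting marked orientation of $G$ is valid.

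Let $c_0(X)$ be the total weight of the arcs of $G-J$ entering $X$, and put $h(X)=2-c_0(X)$. The function $h$ is supermodular. We claim that $d_J(X)\ge2h(X)$ for every $X$. Only two cases need attention.

If $h(X)=2$, then no arc of $G-J$ enters $X$. As $\varphi$ is a positive flow, no arc of $G-J$ leaves $X$ either. So the whole cut lies in $J$. By hypothesis it does not surround a vertex of degree $3$, and hence it has at least four edges.

If $h(X)=1$, then exactly one arc $e$ of $G-J$ enters $X$, and $e$ is marked. Since $\varphi(e)=1$, exactly one arc of $G-J$ leaves $X$. Thus $d_J(X)=d(X)-2$. If $d(X)=3$, then the cut surrounds a vertex of degree $3$ incident with both $e$ and an edge of $J$. This would put $e$ in $S$, a contradiction. Therefore $d_J(X)\ge2$, and the claim holds.

By Theorem~\ref{thm:eg}, we can orient $J$ so that at least $h(X)$ of its arcs enter each $X$. This is exactly condition~\eqref{eq:valid}. Applying the argument to both flows gives the two orientations. Finally, each end of an edge of $J$ accounts for at most two edges of $S$, so $|S|\le4|J|$.
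\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:girth}]
Let $G$ have $n$ vertices. Take a perfect matching $M$, put $F=G-M$, and contract each circuit of $F$. The resulting graph is connected and has at most $n/g$ vertices. An even number of these vertices come from odd circuits. Hence a spanning tree contains an edge set $J$ that has odd degree at exactly those vertices. In $G$, the set $J$ is a matching with $|J|<n/g$.

Each circuit of $F$ contains an even number of ends of edges of $M\setminus J$. Joining consecutive ends in pairs along the circuit extends $M\setminus J$ to a subgraph with all degrees even. The union of this subgraph and $F$ is $G-J$, which therefore has a nowhere-zero $4$-flow. By Theorem~\ref{thm:two}, two orientations suffice for all edges except at most
\[
4|J|<\frac{4n}{g}=\frac{8}{3g}|E(G)|.\qedhere
\]
\end{proof}

\section{Algorithm}\label{sec:alg}

Deciding whether a prescribed set of edges can be made deletable in one orientation is NP-complete, even for $3$-edge-connected cubic graphs~\cite{HS}. The orientations of Theorem~\ref{thm:main}, on the other hand, are easy to generate.

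\begin{proposition}
A random orientation with the property in Theorem~\ref{thm:main} can be sampled in expected polynomial time.
\end{proposition}

\begin{proof}
Reduce to cubic graphs as in the proof of Theorem~\ref{thm:main}. Repeatedly split along $3$-edge-cuts as in Lemma~\ref{lem:cubic}. This gives a tree of essentially $4$-edge-connected cubic graphs, which we root arbitrarily.

For each graph in the tree, the distribution in Theorem~\ref{thm:edmonds} can be computed in polynomial time~\cite{GLS}, and so can the pairing in Theorem~\ref{thm:pairing}~\cite{Ga}. The remaining choices in Section~\ref{sec:random} use explicit probabilities, and partners are found by following trails. Thus a standard marked orientation of each of these graphs can be sampled in expected polynomial time.

Process the tree from the root. For each child, sample repeatedly until the type at the contracted vertex agrees with the marked orientation already chosen for its parent. This realises the coupling of Lemma~\ref{lem:cubic}. Each of the eighteen types in Definition~\ref{def:standard} has probability at least $\frac16\cdot\frac27=\frac1{21}$. Hence the expected number of trials for each child is at most $21$.
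\end{proof}

In a strong orientation of a cubic graph, at most two edges at each vertex are deletable, so at most two thirds of all edges are deletable. The expected number of deletable edges in the sampled orientation is therefore at least $5/7$ of the maximum possible.

\end{document}
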